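# The optimal parametrization of the effective equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best $n$-parameter description of the effective Equation of State (EoS) of a flat FLRW Universe, judged by its worst-case error in $\ln H(z)$. For all histories in which $\omega_{\rm eff}$ varies monotonically within a range $\Delta$ out to redshift $z_{\max}$, the smallest possible error is exactly $3\Delta\ln(1+z_{\max})/(8n^2)$. It is attained by a closed-form ansatz: a broken line whose vertices slide along fixed diagonals of the $(\ln(1+z),\omega_{\rm eff})$ plane. The result extends to non-monotone histories with bounded slope and to the Dark Energy (DE) density. The same ansatz is also optimal for the EoS curve itself. With three parameters and $z_{\max}\simeq2.3$, its error for $-1\le\omega_{\rm eff}\le0$ is $0.05$, against more than $0.113$ for the form of Myrzakulov et al. For the DE density it improves on the Chevallier-Polarski-Linder form by a factor of at least $1.79$. If only distances are required, the optimal error is of order $n^{-3}$.

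## I. Introduction

Type Ia Supernovae (SN) established that the expansion of the Universe is accelerating [1,2]. Recent Baryon Acoustic Oscillation (BAO) measurements hint that the DE behind this acceleration evolves [3]. In the absence of an accepted theory, the expansion history is usually reconstructed by assuming a form for an EoS and fitting its parameters. The standard choice for DE is the Chevallier-Polarski-Linder (CPL) form $\omega_{DE}=\omega_0+\omega_a z/(1+z)$ [4].

One can instead parametrize the effective, or total, EoS, which fixes $H(z)/H_0$ without splitting the energy budget into components [5]. Myrzakulov et al. [6] proposed

$$\omega_{\rm eff}(z)=-\frac{\alpha}{\alpha+(1+z)(\beta+z)}\tag{1}$$

to describe a monotone passage from matter domination to DE domination. They constrained $(H_0,\alpha,\beta)$ with Cosmic Chronometer, BAO and SN data. Later reconstructions use bins, Chebyshev series and Gaussian processes [3,7], splines with free knots [8], and polynomial interpolation of the deceleration parameter [9]. The inferred history can depend on this choice [10].

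The accuracy of an ansatz is normally assessed on selected models. Linder and Huterer [11] asked how many parameters the data can constrain, and de Putter and Linder [12] calibrated CPL against scalar fields. Shlivko, Steinhardt and Steinhardt [13] ranked nineteen forms on two thawing benchmarks. Such comparisons do not bound the error for other histories, and they leave open whether an untried form would do better.

The question belongs to the theory of widths [14–16]. For a monotone EoS, $\ln H$ is convex or concave in $\ln(1+z)$. The order $n^{-2}$ for adaptive approximation of convex functions is well known [17], as are orders for free-knot splines [18] and for sampling [19]. We know of no earlier exact value for the nonlinear widths of this class, and of no EoS parametrization proved to be optimal.

In this study we obtain both. We describe the EoS curve in diagonal coordinates, an idea of Minty that is related to Moreau's envelope [20]. The main step is to show that these coordinates preserve the uniform error in $\ln H$ exactly, while turning the histories into functions with bounded second derivative. We can then use the local parabolic spline analyzed by Subbotin [21], and the antipodal argument of Refs. [14,15]. Everything needed from these tools is proved below, except the Borsuk-Ulam theorem.

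Sec. II defines the histories and the ansatz. Sec. III explains how parameters are counted and errors computed. Sec. IV proves optimality and compares with existing forms. Sec. V treats the deceleration parameter and distances, and Sec. VI concludes.

## II. Reconstruction of the Cosmological Model

We set $8\pi G=c=1$ and write $\omega=\omega_{\rm eff}=p/\rho$. Our time variable is $x=\ln(1+z)\in[0,X]$, with $X=\ln(1+z_{\max})$. The flat Friedmann equations $3H^2=\rho$ and $2\dot H+3H^2=-p$ give

$$\ln H(x)=\ln H_0+\frac32\int_0^x(1+\omega)\,dx',\qquad \chi(x)=\int_0^x\frac{e^{x'}}{H(x')}\,dx'.\tag{2}$$

Here $\chi$ is the comoving distance, and the luminosity distance is $d_L=(1+z)\chi$.

We regard the EoS as a curve in the $(x,\omega)$ plane, drawing jumps as vertical segments. Fix a point $O=(0,\omega_*)$ and two vectors $\mathbf e_-,\mathbf e_+$ whose $x$-components are non-negative and sum to $X$. They span a parallelogram of area $A=\det(\mathbf e_-,\mathbf e_+)>0$.

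A curve is *admissible* if it runs from $O$ to the opposite corner, with both of its coordinates along $\mathbf e_\pm$ non-decreasing. The class $\mathcal K$ consists of all histories with an admissible curve and any $H_0>0$. There are three main examples.

1. **Monotone EoS.** With $\mathbf e_-=(X,0)$ and $\mathbf e_+=(0,\Delta)$, we obtain all non-decreasing $\omega$ with values in $[\omega_*,\omega_*+\Delta]$, and $A=\Delta X$. The non-increasing case has $\mathbf e_-=(0,-\Delta)$ and $\mathbf e_+=(X,0)$.

2. **EoS that may turn around.** With $\mathbf e_-=(X,-\lambda X)$ and $\mathbf e_+=(0,\Delta+\lambda X)$, the conditions are $\omega(0)\ge\omega_*$, $\omega(X)\le\omega_*+\Delta$ and $d\omega/dx\ge-\lambda$. Here $A=X(\Delta+\lambda X)$.

3. **Slowly varying EoS.** Prescribe the end values, with mean slope $\bar k$, and require $k_-\le d\omega/dx\le k_+$. Then $A=X^2(\bar k-k_-)(k_+-\bar k)/(k_+-k_-)$.

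We denote by $\mathcal M$ the first example with $\omega_*=-1$ and $\Delta=1$. It contains flat $\Lambda$CDM, and Eq. (1) for all $\alpha>0$, $\beta\ge0$, which includes the best fits of Ref. [6].

Let $\mathbf g=\mathbf e_++\mathbf e_-$ and $\mathbf d=\mathbf e_+-\mathbf e_-$ be the diagonals. Their components satisfy $g_1=X\ge|d_1|$ and $g_1d_2-g_2d_1=2A$. The admissible curves are exactly

$$(x,\omega)=O+s\,\mathbf g+r(s)\,\mathbf d,\quad 0\le s\le1,\qquad r(0)=r(1)=0,\quad |r'|\le1,\tag{3}$$

with $r$ Lipschitz. Indeed, the coordinates along $\mathbf e_\pm$ are $s\pm r(s)$.

Our ansatz is the **broken line** through the vertices

$$(x_k,\omega_k)=O+\frac kn\,\mathbf g+r_k\,\mathbf d,\qquad r_0=r_n=0,\qquad |r_k-r_{k-1}|\le\frac1n.\tag{4}$$

Its $n$ parameters are $H_0,r_1,\dots,r_{n-1}$, and every member belongs to $\mathcal K$. On a non-vertical segment,

$$H(x)=H(x_k)\exp\left\{\frac32\left[(1+\omega_k)(x-x_k)+\frac{\omega_{k+1}-\omega_k}{x_{k+1}-x_k}\,\frac{(x-x_k)^2}{2}\right]\right\},\tag{5}$$

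so distances reduce to error functions.

For $\mathcal M$ and $n=3$, the vertices are

$$(0,-1),\qquad \left(X(\tfrac13-r_1),\,-\tfrac23+r_1\right),\qquad \left(X(\tfrac23-r_2),\,-\tfrac13+r_2\right),\qquad (X,0).$$

The allowed region is the hexagon $|r_1|,|r_2|,|r_1-r_2|\le\frac13$. This is our replacement for Eq. (1).

## III. Error Analysis Methods

### A. Counting parameters

We measure errors by $\|\ln(\tilde H/H)\|$, where $\|\cdot\|$ is the supremum norm. A lower bound needs a definition of "$n$ parameters", because a space-filling curve can hide many parameters in one. We use two standard definitions, and count $H_0$ in both. Neither requires the approximating functions to lie in $\mathcal K$.

**(C) Continuous descriptions** [15]. A continuous map assigns $n$ numbers to each history in $\mathcal K$. An arbitrary rule then builds $\tilde H$ from these numbers. The worst-case error is the supremum of $\|\ln(\tilde H/H)\|$ over $\mathcal K$.

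**(F) Fitting families** [16]. A family of functions $\tilde H$ has pseudo-dimension at most $n$ if the following holds. For any $n+1$ points $y_i$ and values $c_i$, some pattern of strict signs of $\ln\tilde H(y_i)-c_i$ is realized by no member. The worst-case error is $\sup_{H\in\mathcal K}\inf_{\tilde H}\|\ln(\tilde H/H)\|$, so any fitting procedure is allowed.

Definition (F) holds in two common situations.

- The functions $\ln\tilde H$ form an affine space of dimension $n$, as for bins or any fixed basis for $\omega$. Then some nonzero combination $\sum_i\mu_i[\ln\tilde H(y_i)-c_i]$ is a constant, which we may take to be $\le0$. The pattern ${\rm sign}\,\mu_i$ is excluded.
- The difference of any two members changes sign at most $n-1$ times. Then the two alternating patterns cannot both occur. By Eq. (2), it suffices that differences of $\omega$ change sign at most $n-2$ times.

Two distinct curves of the form (1) cross at most once, so that ansatz has $n=3$. Two linear splines for $\omega$ with $k$ free interior knots cross at most $2k+1$ times, so they have $n=2k+3$. Both values agree with the usual count.

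### B. The Hubble parameter in diagonal coordinates

We insert Eq. (3) into Eq. (2) and use $\int_0^s s'\,r'(s')\,ds'=sr-\int_0^s r\,ds'$. This gives

$$\ln H(x(s))=G(s)+Q(s,r(s)),\qquad G(s)=\ln H_0+3A\int_0^s r\,ds',\tag{6}$$

where

$$Q(s,r)=\frac32\left[(1+\omega_*)(g_1s+d_1r)+\frac{g_1g_2}2s^2+g_2d_1sr+\frac{d_1d_2}2r^2\right]$$

is the same polynomial for every history. Histories in $\mathcal K$ therefore correspond to the functions $G\in C^1[0,1]$ with Lipschitz derivative satisfying

$$G'(0)=G'(1)=0,\qquad |G''|\le3A.\tag{7}$$

This correspondence is nonlinear, because $x(s)$ depends on the history. Nevertheless, it preserves errors exactly.

**Lemma.** *For two histories $a,b$ in $\mathcal K$,*

$$\|\ln(H_a/H_b)\|=\|G_a-G_b\|.\tag{8}$$

*The two functions in Eq. (8) also have the same number of sign changes.*

*Proof.* Call $s$ a contact point if $r_a(s)=r_b(s)$. The contact points form a closed set containing $0$ and $1$. At such a point the curves meet, and $Q$ cancels in Eq. (6). Hence $\ln(H_a/H_b)$ at $x(s)$ equals $G_a-G_b$ at $s$.

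Consider a gap $(s_1,s_2)$ between contact points, on which $r_a>r_b$, say. There $G_a-G_b$ increases. We claim that $\ln(H_a/H_b)$ is non-decreasing on $[x(s_1),x(s_2)]$.

Extend $r_b$ by zero outside $[0,1]$. Define $\Phi=r-r_b(s)$ on the whole plane, using $(s,r)$ as coordinates. Raising a point vertically by $\delta>0$ changes $(s,r)$ by $\delta(-d_1,g_1)/(2A)$. Since $|r_b'|\le1$ and $g_1\ge|d_1|$, this cannot decrease $\Phi$.

Now $\Phi=0$ on curve $b$, while $\Phi>0$ on curve $a$ inside the gap. So curve $a$ lies above curve $b$ for $x(s_1)<x<x(s_2)$, and Eq. (2) proves the claim.

The two functions thus take the same values, in the same order, at the contact points, and both are monotone across every gap. Both statements follow. ∎

### C. The parameters of a given history

Put $t_k=(k-\frac12)/n$. To any history we assign the broken line with parameters

$$\ln\tilde H_0=G(t_1),\qquad r_k=n\int_{t_k}^{t_{k+1}}r\,ds=\frac{n}{3A}\left[G(t_{k+1})-G(t_k)\right].\tag{9}$$

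Each vertex is the average position of the true curve within one diagonal strip. The parameters therefore have a definite meaning even when the true history is not a broken line.

Extend $r$ to an odd function of period $2$, which is still 1-Lipschitz, and extend $G$ accordingly. Then Eq. (9) also gives $r_0=r_n=0$, and $|r_k-r_{k-1}|\le1/n$. The constraints in Eq. (4) are thus satisfied.

## IV. Error Analysis Results

**Theorem 1.** *For every class $\mathcal K$ and every $n\ge1$, the smallest worst-case error in $\ln H$ with $n$ parameters is*

$$\boxed{\;\varepsilon_n=\frac{3A}{8n^2}\;}\tag{10}$$

*in both senses (C) and (F). The broken line with parameters (9) attains it. The same broken line satisfies $|\ln(\tilde d_L/d_L)|\le\varepsilon_n$ for $0<z\le z_{\max}$.*

*Proof.* **Upper bound.** For $s=t_k+\tau/n$ with $|\tau|\le\frac12$, define

$$\tilde G(s)=\tfrac12\left(\tfrac12-\tau\right)^2G(t_{k-1})+\left(\tfrac34-\tau^2\right)G(t_k)+\tfrac12\left(\tfrac12+\tau\right)^2G(t_{k+1}).\tag{11}$$

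This function is continuous, with $\tilde G(0)=G(t_1)$ and

$$\tilde G'(s)=3A\left[\left(\tfrac12-\tau\right)r_{k-1}+\left(\tfrac12+\tau\right)r_k\right].$$

So $\tilde G$ is the function (6) of the broken line (9).

The three weights in Eq. (11) form a probability distribution on $\{t_{k-1},t_k,t_{k+1}\}$. Its mean is $s$ and its variance is $1/(4n^2)$. Taylor's theorem about $s$, together with Eq. (7), gives

$$|\tilde G(s)-G(s)|\le\frac{3A}{2}\cdot\frac1{4n^2}=\varepsilon_n.$$

By the Lemma, $\|\ln(\tilde H/H)\|\le\varepsilon_n$. Integrating $e^{-\varepsilon_n}/H\le1/\tilde H\le e^{\varepsilon_n}/H$ gives the distance bound.

**Parameter count.** By Eqs. (8) and (9), the parameters depend continuously on $\ln H$, so (C) holds. For $n\ge2$, the functions $r$ of two broken lines differ by a piecewise linear function that vanishes at both ends and has $n-1$ interior vertices. This difference changes sign at most $n-2$ times. Hence $G_a-G_b$ changes sign at most $n-1$ times, and by the Lemma so does $\ln(H_a/H_b)$. Thus (F) holds. The case $n=1$ is immediate.

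**Lower bound.** Let $\psi(t)=2t^2$ on $[0,\frac12]$ and $\psi(t)=1-2(1-t)^2$ on $[\frac12,1]$. For $\theta=(\theta_0,\dots,\theta_n)\in[-1,1]^{n+1}$, set

$$G_\theta(s)=\varepsilon_n\left[\theta_i+(\theta_{i+1}-\theta_i)\,\psi(ns-i)\right],\qquad \frac in\le s\le\frac{i+1}n.$$

Then $G_\theta'(i/n)=0$ and $|G_\theta''|\le8n^2\varepsilon_n=3A$. So $G_\theta$ defines a history $H_\theta\in\mathcal K$, which depends continuously on $\theta$. Since $r(i/n)=0$, Eq. (6) yields

$$\ln H_\theta(iX/n)=c_i+\varepsilon_n\theta_i,\qquad c_i=Q(i/n,0),\qquad i=0,\dots,n.\tag{12}$$

In case (F), suppose the worst-case error were below $\varepsilon_n$. The fits to the histories with $\theta\in\{\pm1\}^{n+1}$ would then realize every sign pattern about the values $c_i$. This contradicts the definition.

In case (C), the parameters of $H_\theta$ define a continuous map from the boundary of the cube to $\mathbb R^n$. By the Borsuk-Ulam theorem, some pair $\pm\theta$ on this boundary receives the same parameters. Some $|\theta_i|$ equals $1$, so these two histories differ by $2\varepsilon_n$ in $\ln H$ at $iX/n$. One of them is reconstructed with error at least $\varepsilon_n$. ∎

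For a monotone EoS, Eq. (10) becomes

$$\varepsilon_n=\frac{3\Delta\ln(1+z_{\max})}{8n^2}.\tag{13}$$

Equivalently, convex functions on an interval of length $T$, with slopes in a given interval of length $D$, have both nonlinear widths equal to $DT/(4n^2)$.

For numerical comparisons we take $X=1.2$, or $z_{\max}\simeq2.32$, close to the reach of current BAO and SN samples. On $\mathcal M$ we then have $\varepsilon_n=0.45/n^2$. The Appendix proves the following bounds for other forms on $\mathcal M$.

- Eq. (1), with $H_0$, $\alpha>0$ and $\beta\ge0$ chosen freely, has worst-case error above $0.113$. The broken line has $0.05$ with the same number of parameters.
- Any $n-1$ fixed bins of constant $\omega$ have error at least $3X/[16(n-1)]$.
- Any fixed basis, including polynomials and principal components, has error at least $3X/[16(2n+3)\sqrt{n+1}]$. Its ratio to $\varepsilon_n$ grows like $\sqrt n$, so the nonlinearity of Eq. (4) is essential.

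Table I translates the bound for bins into parameter counts.

| Error in $\ln H$ | Broken line (optimal) | Fixed bins |
|---|---|---|
| $0.05$ | $3$ | $\ge6$ |
| $0.01$ | $7$ | $\ge24$ |
| $0.001$ | $22$ | $\ge226$ |

*Table I. Number of parameters needed to cover all of $\mathcal M$ for $X=1.2$.*

Smooth histories are dense in $\mathcal M$, so requiring smoothness alone does not change these numbers. Prior information helps by reducing $A$. For instance, if $\omega$ rises from $-0.7$ to $-0.1$ with slope between $0$ and $1$, then $A=0.36$ and $\varepsilon_4<0.0085$.

The theorem also applies to DE directly. For separately conserved DE, $\ln\rho_{DE}=\ln\rho_{DE,0}+3\int_0^x(1+\omega_{DE})\,dx'$. This is Eq. (2) with $3/2$ replaced by $3$. For all monotone $\omega_{DE}$ of a given direction in a range $\Delta$, phantom values included, the optimal error in $\ln\rho_{DE}$ is therefore $3\Delta X/(4n^2)$.

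CPL has $n=3$ in this count. The Appendix shows that its worst-case error exceeds the optimum by a factor of at least

$$\frac{3}{1+e^{-X/3}},\tag{14}$$

which is above $3/2$ for every $X$ and above $1.79$ for $X=1.2$.

Finally, one may parametrize deviations from a fiducial model by writing $\omega=\omega_{\rm fid}(x)+\kappa(x)P(x)$, with a fixed weight $\kappa>0$. In the variable $\xi=\int_0^x\kappa\,dx'$, the function $\ln H$ is a fixed function plus $\ln H_0+\frac32\int P\,d\xi$. Theorem 1 then holds with $A$ measured in the $(\xi,P)$ plane.

## V. Investigation of Geometric Parameters of the Model

### A. Deceleration parameter

The deceleration parameter is $q=(1+3\omega)/2$. Since admissible curves may jump, we compare them by their displacement along the diagonal $\mathbf d$, that is, by $\|r-\tilde r\|$.

**Theorem 2.** *The broken line (9) satisfies $\|r-\tilde r\|\le1/(2n)$. No description of the admissible curves by $n-1$ numbers that depend continuously on $r$ has a smaller worst-case error.*

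*Proof.* Let $s=(k+\tau)/n$, where $k/n$ is the nearest vertex. By symmetry we may take $0\le\tau\le\frac12$. Then $\tilde r(s)=(1-\tau)r_k+\tau r_{k+1}$.

The mean distances from $s$ to the two averaging intervals in Eq. (9) are $(\frac14+\tau^2)/n$ and $(1-\tau)/n$. Since $|r'|\le1$,

$$n\,|\tilde r(s)-r(s)|\le(1-\tau)\left(\tfrac14+\tau^2\right)+\tau(1-\tau)=(1-\tau)\left(\tfrac12+\tau\right)^2\le\tfrac12.$$

For the lower bound, place a tent of height $\theta_i/(2n)$ on each interval $[(i-1)/n,i/n]$, with $\theta\in[-1,1]^n$. The resulting $r$ is admissible. The Borsuk-Ulam theorem gives a pair $\pm\theta$ on the boundary of the cube with the same $n-1$ parameters. These two curves are at distance $1/n$. ∎

One set of parameters is thus optimal for both $H$ and the EoS. In the non-decreasing case, $\mathbf d=(-X,\Delta)$, and at points of continuity

$$\tilde q\left(x-\frac X{2n}\right)-\frac{3\Delta}{4n}\le q(x)\le\tilde q\left(x+\frac X{2n}\right)+\frac{3\Delta}{4n}.\tag{15}$$

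Here $\tilde q$ is continued outside $[0,X]$ by its values at the two corners. Eq. (15) brackets the transition redshift between the zeros of its two outer expressions.

### B. Luminosity distance

SN measure only $d_L$, which is smoother than $H$. Let $\delta_n$ be the smallest worst-case value of $\sup_{0<x\le X}|\ln(\tilde\chi/\chi)|$ on $\mathcal M$, over continuous descriptions with $n$ parameters.

**Theorem 3.** *For all $n\ge1$,*

$$\frac{3Xe^{-3X/2}}{64(n+1)^3}\le\delta_n\le\frac{48X(1+X)e^{3X/2}}{n^3}.\tag{16}$$

*The lower bound also holds for families of functions $\ln\tilde\chi$ of pseudo-dimension at most $n$.*

*Proof.* **Upper bound.** Put $K=\lfloor(n+1)/2\rfloor\ge n/2$, $v=\sqrt{x/X}$ and $P=1+\omega$. The EoS is a monotone curve across the unit square of the $(v,P)$ plane. For $k=0,\dots,K$, it meets the line $2v+P=3k/K$ at a single point $(v_k,P_k)$.

As parameters we take $v_1,\dots,v_{K-1}$ and $\chi(Xv_1^2),\dots,\chi(Xv_K^2)$. There are $2K-1\le n$ of them. They are continuous, because uniform convergence of the convex functions $\ln H$ implies convergence of $\omega$ at its continuity points. We reconstruct by choosing any history in $\mathcal M$ with these values.

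Let two histories $a,b$ share their parameters. Consider a cell $[x_-,x_+]$ of length $\ell>0$ between consecutive points $Xv_k^2$, with increments $\delta v$ and $\delta P$. Since $2\delta v+\delta P=3/K$, the inequality of arithmetic and geometric means gives $\delta P\,(\delta v)^2\le K^{-3}$.

The two distances agree at both ends of the cell, so $H_a=H_b$ somewhere inside it. Throughout the cell, therefore,

$$|\ln(H_a/H_b)|\le\eta\equiv\tfrac32\,\delta P\,\ell\le\tfrac32X.$$

Because $H_b$ is non-decreasing, $\chi_b$ is concave in $z$, and it vanishes at $z=0$. With $z_\pm=e^{x_\pm}-1$, it follows that

$$\frac{\chi_a(x)}{\chi_b(x)}-1\le(e^\eta-1)\left[1-\frac{\chi_b(x_-)}{\chi_b(x)}\right]\le\eta e^\eta\left(1-\frac{z_-}{z_+}\right).$$

Moreover,

$$1-\frac{z_-}{z_+}=\frac{1-e^{-\ell}}{1-e^{-x_+}}\le\frac{(1+X)\ell}{x_+},\qquad \frac{\ell^2}{x_+}\le4X(\delta v)^2.$$

Hence $\ln(\chi_a/\chi_b)\le6X(1+X)e^{3X/2}K^{-3}$. Exchanging $a$ and $b$ completes the upper bound.

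**Lower bound.** Set $H_0=1$ and divide $[0,X]$ into $N=n+1$ equal cells. In cell $i$, let

$$P=\frac{2i-1-\lambda_i}{2N}\ \text{ on the first half},\qquad P=\frac{2i-1+\lambda_i}{2N}\ \text{ on the second half},$$

with $0\le\lambda_i\le1$. These histories lie in $\mathcal M$, and they satisfy $e^{-X/2}\le e^x/H\le e^X$.

Raising $\lambda_i$ from zero leaves $H$ unchanged outside cell $i$. Inside the cell it multiplies $e^x/H$ by $\exp[3\lambda_iu/(4N)]$, where $u$ is the distance to the nearer end. The contribution $I_i(\lambda_i)$ of this cell to $\chi$ is thus continuous and strictly increasing, and

$$I_i(1)-I_i(0)\ge4\sigma,\qquad \sigma=\frac{3X^2e^{-X/2}}{64N^3}.$$

For $\theta\in[-1,1]^N$ and $\theta_0=0$, choose $\lambda_i$ so that $I_i=I_i(0)+(2+\theta_i-\theta_{i-1})\sigma$. This choice is continuous in $\theta$. It gives $\chi(iX/N)=C_i+\sigma\theta_i$, with $C_i$ independent of $\theta$.

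Since $\chi\le Xe^X$, the values $\theta_i=\pm1$ differ by at least $2\sigma/(Xe^X)$ in $\ln\chi$. The two arguments following Eq. (12) now apply, with reference values $\frac12\ln(C_i^2-\sigma^2)$ in case (F). They give an error of at least $\sigma/(Xe^X)$. ∎

## VI. Conclusion

We have replaced the choice of a functional form for the effective EoS by an optimization problem, and solved that problem exactly. If prior information confines the EoS to the admissible curves of a parallelogram of area $A$, the best worst-case error in $\ln H$ with $n$ parameters is $3A/(8n^2)$. The broken line (4) attains this value and also gives the best description of the EoS curve. At equal parameter count, it more than halves the worst-case error of Eq. (1) for $z_{\max}\simeq2.3$, and it improves on CPL for the DE density.

These are statements about approximation error over a whole class. We have not fitted data, and statistical errors must be added in any application. A tailored form can be much more accurate on particular models, as Ref. [13] shows for thawing fields. For distances alone we have found the optimal order $n^{-3}$, but the sharp constant remains open.

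**Data availability.** No data were generated or analyzed in this work.

## Appendix

Write $D_hf(x)=f(x-h)-2f(x)+f(x+h)$, so that $|D_hf|\le4\|f\|$. The history in $\mathcal M$ that jumps from $\omega=-1$ to $\omega=0$ at $x=t$ has $\ln H=\ln H_0+\frac32\max(x-t,0)$. It satisfies $D_h\ln H(t)=3h/2$. Below, $E$ denotes the worst-case error.

**The ansatz (1).** Let $Y=(1+z)(\beta+z)$, with $\alpha>0$ and $\beta\ge0$. Then

$$\frac{d^2\ln\tilde H}{dx^2}=\frac32\,\frac{\alpha Y}{(\alpha+Y)^2}\left(1+\frac{1+z}{\beta+z}\right)\le\frac38\left(2+\frac1z\right)\le\frac38\left(\frac32+\frac1x+\frac x{12}\right).$$

The last step uses $\coth y\le1/y+y/3$ with $y=x/2$. Take $X=1.2$, $t=0.7$ and $h=0.5$. Integrating against $h-|x-t|$ over $[t-h,t+h]$ gives

$$D_h\ln\tilde H(t)\le\frac38\left[0.375+(1.2\ln1.2-1.4\ln0.7+0.2\ln0.2)+\frac{0.175}{12}\right]<0.295.$$

Therefore $E\ge(0.75-0.295)/4>0.113$.

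**Fixed bins.** Some bin has width $2h\ge X/(n-1)$, and $\ln\tilde H$ is linear on it. A jump at its center gives $E\ge3h/8\ge3X/[16(n-1)]$.

**Fixed bases.** We use the standard projection argument for linear widths. Let $N=2n+2$ and $h=X/(N+1)$. Map $f$ to the vector $(D_hf(jh))_{j=1}^N$.

An affine space of dimension $n$ is mapped into a subspace $W\subset\mathbb R^N$ of dimension at most $n+1$. A jump at $jh$ is mapped to $3h/2$ times the $j$th unit vector. The squared distances of the unit vectors from $W$ sum to $N-\dim W\ge N/2$, so one of these distances is at least $1/\sqrt2$. Hence $4E\sqrt N\ge3h/(2\sqrt2)$, that is,

$$E\ge\frac{3X}{16(2n+3)\sqrt{n+1}}.$$

**CPL.** Here $\ln\tilde\rho_{DE}$ lies in the span of $1$, $x$ and $e^{-x}$. With $h=X/3$, the functional

$$f\mapsto D_hf(2h)-e^{-h}D_hf(h)$$

vanishes on this span and is bounded by $4(1+e^{-h})\|f\|$. If $\omega_{DE}$ jumps by $\pm\Delta$ at $x=2h$, the functional takes the value $\pm3\Delta h$ on $\ln\rho_{DE}$. Thus $E\ge\Delta X/[4(1+e^{-X/3})]$. Dividing by the optimum $\Delta X/12$ gives Eq. (14).

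## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998).

[2] S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

[3] K. Lodha et al. (DESI Collaboration), arXiv:2503.14743.

[4] M. Chevallier and D. Polarski, Int. J. Mod. Phys. D **10**, 213 (2001); E. V. Linder, Phys. Rev. Lett. **90**, 091301 (2003).

[5] A. Mukherjee, Mon. Not. Roy. Astron. Soc. **460**, 273 (2016).

[6] N. Myrzakulov, M. Koussour, A. H. A. Alfedeel and E. I. Hassan, arXiv:2309.02931.

[7] D. A. Kessler, E. Di Valentino, L. A. Escamilla and D. Huterer, arXiv:2606.05853.

[8] A. N. Ormondroyd, W. J. Handley, M. P. Hobson and A. N. Lasenby, arXiv:2503.08658.

[9] K. Zhang, B. Xu, H. Yu and P. Wu, arXiv:2609.34239.

[10] Ö. Akarsu et al., arXiv:2604.12987.

[11] E. V. Linder and D. Huterer, arXiv:astro-ph/0505330.

[12] R. de Putter and E. V. Linder, arXiv:0808.0189.

[13] D. Shlivko, P. J. Steinhardt and C. L. Steinhardt, arXiv:2504.02028.

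[14] V. M. Tikhomirov, Uspekhi Mat. Nauk **15**(3), 81 (1960).

[15] R. A. DeVore, R. Howard and C. Micchelli, Manuscripta Math. **63**, 469 (1989).

[16] V. Maiorov and J. Ratsaby, Constr. Approx. **15**, 291 (1999).

[17] R. E. Burkard, H. W. Hamacher and G. Rote, Naval Res. Logist. **38**, 911 (1991); G. Rote, Computing **48**, 337 (1992).

[18] K. Kopotun and A. Shadrin, SIAM J. Math. Anal. **34**, 901 (2003); V. N. Konovalov and D. Leviatan, Adv. Comput. Math. **20**, 347 (2004).

[19] A. Bonito, A. Cohen, W. Dahmen, R. DeVore, G. Petrova and J. W. Siegel, arXiv:2606.04190.

[20] G. J. Minty, Duke Math. J. **29**, 341 (1962); J.-J. Moreau, Bull. Soc. Math. France **93**, 273 (1965).

[21] Yu. N. Subbotin, Comput. Math. Math. Phys. **33**, 879 (1993).
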